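\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Sn}{\mathfrak S_n}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\wt}{wt}

\title{Almost all subrings of $\Z^n$ have maximal corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $R\subseteq\Z^n$ is a subring of finite index, then $\Z^n/R$ has rank at most $n-1$. This rank is the corank of $R$. Isham and Kaplan showed that for $n\ge7$ almost every subring has corank larger than about $0.343n$. We show that almost every subring has corank exactly $n-1$ as soon as $n\ge6$, which is best possible. For all $n$ and $k$ we give an asymptotic formula for the number of subrings of corank at most $k$, and we find the limiting law of the group $\Z^n/R$. We also show that, outside a set of subrings whose density is exponentially small in $n$, every nontrivial Sylow subgroup of $\Z^n/R$ has rank $n-1$. The proofs use a bound for a log canonical threshold and the log-convexity in $n$ of local subring zeta functions.
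\end{abstract}

\maketitle

\section{Introduction}

This article concerns the random finite abelian group obtained by dividing $\Z^n$ by a random subring. Quotients by random sublattices follow the Cohen--Lenstra heuristics, and for large $n$ about $85\%$ of them are cyclic \cite{CKK}. Isham and Kaplan \cite{IK} discovered that quotients by subrings tend to have much larger rank. We show that their rank is as large as it can be.

We first fix some notation. A \emph{subring} of $\Z^n$ or $\Z_p^n$ is a subgroup of finite index that contains $1=(1,\ldots,1)$ and is closed under componentwise multiplication. Its \emph{corank} is the least number of generators of the quotient group. The corank is at most $n-1$, since $1$ is a primitive vector. Let $H_{n,k}(X)$ count the subrings of $\Z^n$ of index less than $X$ and corank at most $k$, and put
\[
N_n(X)=H_{n,n-1}(X),\qquad p^R_{n,k}=\lim_{X\to\infty}\frac{H_{n,k}(X)}{N_n(X)}.
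\]
The following is a form of \cite[Question 1.1]{IK}.

\begin{question}\label{q}
For which $n$ and $k$ is $p^R_{n,k}=0$? What is the structure of $\Z^n/R$ for a typical subring $R$?
\end{question}

The best previous result on the first question that we know of is the following.

\begin{thm}\cite[Theorem 1.3]{IK}
We have $p^R_{n,k}=0$ if $n\ge6$ and $k\le3$, if $n\ge7$ and $k=4$, and if $n\ge7$ and $k\le(6-4\sqrt2)n+2\sqrt2-\frac83$.
\end{thm}

Our main theorem settles every case.

\begin{thm}\label{main}
Let $1\le k\le n-1$. Then $p^R_{n,k}=0$ if and only if $n\ge6$ and $k\le n-2$.
\end{thm}

We deduce this from an asymptotic formula, which also gives the exact rate of decay. For $r\ge1$ let
\[
\sigma_r=\max_{0\le b\le r}\frac{b(r-b)+1}{r+b},
\]
where $b$ runs over integers. By Lemma \ref{constants}, the maximum is attained at a unique $b=b_r$.

\begin{thm}\label{asymp}
Let $1\le k\le n-1$. There is a constant $C_{n,k}>0$ such that, as $X\to\infty$,
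\[
H_{n,k}(X)\sim C_{n,k}\cdot
\begin{cases}
X(\log X)^{\binom n2-1}&\text{if }k\le4,\\
X(\log X)^{\binom n2+\binom n6-1}&\text{if }k=5,\\
X^{\sigma_k}(\log X)^{\binom n{k+1}-1}&\text{if }k\ge6.
\end{cases}
\]
\end{thm}

\noindent For example, the proportion of subrings whose corank is not maximal has order $1/\log X$ when $n=6$, and order $X^{-1/8}(\log X)^{27}$ when $n=7$.

The cases $k\le3$ are \cite[Theorem 1.4]{IK}. The case $(n,k)=(5,4)$ is due to Kaplan, Marcinek, and Takloo-Bighash \cite{KMT}, who also proved $N_n(X)\ll X^{n/2-7/6+\epsilon}$ for $n\ge6$. The lower bound $N_n(X)\gg X^{\sigma_{n-1}}$ is due to Isham \cite{Isham}, who built on a construction of Brakenhoff \cite{Brak}.

We next describe the whole quotient group. Put
\[
T_r(m)=(\Z/m\Z)^{r-b_r}\oplus(\Z/m^2\Z)^{b_r}.
\]
For fixed $n$, call a $p$-group \emph{typical} if $n\le6$ and it is isomorphic to $\Z/p\Z$, or if $n\ge6$ and it is isomorphic to $T_{n-1}(p)$. Let $B(R)$ be the direct sum of the Sylow subgroups of $\Z^n/R$ that are not typical.

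\begin{thm}\label{law}
Let $n\ge2$, and choose $R$ uniformly among the subrings of $\Z^n$ of index less than $X$. As $X\to\infty$, the distribution of $B(R)$ converges to a probability distribution $\nu_n$ on isomorphism classes of finite abelian groups. It is given by \eqref{nu} below.
\end{thm}

\noindent So for $n\ge7$ we have $\Z^n/R\cong T_{n-1}(m)\oplus B(R)$, where $m$ is squarefree and $|B(R)|$ is bounded in probability. When $n=7$ the first summand is $(\Z/m\Z)^4\oplus(\Z/m^2\Z)^2$.

Maximal corank only requires one Sylow subgroup to have rank $n-1$. Our last theorem, which is uniform in $n$, says that they usually all do.

\begin{thm}\label{sylow}
For $n\ge7$, the subrings $R\subseteq\Z^n$ for which every nontrivial Sylow subgroup of $\Z^n/R$ has rank $n-1$ have a limiting proportion $q_n>0$. There are absolute constants $C,\delta>0$ such that
\[
q_n\ge1-C\,2^{-\delta n}.
\]
\end{thm}

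We do not compute any zeta function exactly. Blas Pereda and Sulca \cite{BS} recently proved Chinta's conjectured formula for the cotype zeta function of $\Z^4$, but Ray \cite{Ray} has shown that the number of subrings of $\Z^{10}$ of index $p^{17}$ is not a polynomial in $p$. Instead we bound the local zeta functions. Section \ref{sec:count} states two such bounds, and Section \ref{sec:zeta} deduces Theorems \ref{main}, \ref{asymp}, and \ref{law} from them. The bounds are proved in Sections \ref{sec:lct} and \ref{sec:small}. Their constants depend on $n$ in an unspecified way, so Theorem \ref{sylow} needs a separate argument, which we give in Section \ref{sec:sylow}.

\section{Counting subrings and counting irreducible subrings}\label{sec:count}

Throughout, $p$ is a prime and $x_+=\max(x,0)$. We write $\binom rb_p$ for the number of subspaces of $\F_p^r$ of codimension $b$, so that $\binom rb_p=(1+O(p^{-1}))p^{b(r-b)}$. Until Section \ref{sec:sylow}, implied constants may depend on the rank but not on $p$.

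Giving a subring $R\subseteq\Z^n$ is the same as giving subrings $R\otimes\Z_p\subseteq\Z_p^n$, all but finitely many of index $1$. The local quotients are the Sylow subgroups of $\Z^n/R$. We therefore study
\[
\zeta_{n,p}(s)=\sum_{R\subseteq\Z_p^n}[\Z_p^n:R]^{-s},
\]
where the sum is over subrings.

\begin{defn}
A subring $R\subseteq\Z_p^{r+1}$ is \emph{irreducible} if $R\subseteq\Z_p\cdot1+p\Z_p^{r+1}$. Let $G_{r,p}(s)$ be the part of $\zeta_{r+1,p}(s)$ that comes from irreducible subrings. In particular $G_{0,p}(s)=1$.
\end{defn}

A subring of $\Z_p^{r+1}$ is irreducible if and only if it has corank $r$.

\begin{thm}\cite[Theorem 3.4]{Liu}\label{liu}
Every subring of $\Z_p^n$ is, in a unique way, a product of irreducible subrings over the blocks of a partition of the $n$ coordinates.
\end{thm}

We recall the construction used in \cite{Brak,Isham}. Every subgroup $R$ with
\[
\Z_p\cdot1+p^2\Z_p^{r+1}\subseteq R\subseteq\Z_p\cdot1+p\Z_p^{r+1}
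\]
is an irreducible subring. Exactly $\binom rb_p$ of these have index $p^{r+b}$, and they are precisely the subrings with quotient $(\Z/p\Z)^{r-b}\oplus(\Z/p^2\Z)^b$. Along with $\sigma_r$ we use
\[
c_r=\max_{0\le b\le r}\frac{b(r-b)}{r+b}.
\]
The first values are
\[
\begin{array}{c|ccccccc}
r&1&2&3&4&5&6&7\\\hline
c_r&0&1/3&1/2&2/3&6/7&1&6/5\\
\sigma_r&1&2/3&3/4&5/6&1&9/8&13/10\\
b_r&0&1&1&2&2&2&3
\end{array}
\]

\begin{lem}\label{constants}
Let $r\ge1$.
\begin{enumerate}
\item The maximum defining $\sigma_r$ is attained only once.
\item If $r\ge2$, then $\sigma_r<\sigma_{r+1}$.
\item We have $c_r<7r/40$. If $r\ge2$, then $c_r\ge r/6$.
\item The least $b$ attaining the maximum in $c_r$ satisfies $b\le(5r+6)/12$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $b(r-b)+1-\sigma_r(r+b)$ is strictly concave in $b$. So two maximizers would be consecutive integers $b,b+1$, and then $\sigma_r=r-2b-1$. Substituting gives $1=r(r-1)-2br-b(b+1)$, but the right side is even.

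(2) Here $b=b_r\ge1$, so $\sigma_r<b$. Replacing $r$ by $r+1$ adds $b$ to the numerator and $1$ to the denominator, which increases the fraction.

(3) With $a=r-b$ we have $r(r+b)=a^2+3ab+2b^2\ge(3+2\sqrt2)ab$. Hence $c_r\le(3-2\sqrt2)r<7r/40$. For the lower bound take $b=\lfloor r/2\rfloor$.

(4) We may assume $b\ge1$, so $r\ge2$. Comparing the values of $b(r-b)-c_r(r+b)$ at $b$ and $b-1$ gives $r-2b+1\ge c_r\ge r/6$.
\end{proof}

Isham \cite{Isham} showed that the abscissa of convergence of $\zeta_{r+1,p}(s)$ is at least $c_r$. We need the matching upper bound, uniformly in $p$.

\begin{thm}\label{local}
If $r\ge1$ and $s>c_r$, then $\sup_p\zeta_{r+1,p}(s)<\infty$.
\end{thm}

We use this to show that one quotient group dominates all the others.

\begin{thm}\label{dominant}
Let $r\ge1$ and
\[
E_{r,p}(s)=G_{r,p}(s)-\binom r{b_r}_p\,p^{-(r+b_r)s}.
\]
There is a real number $s<\sigma_r$ such that $\sum_pE_{r,p}(s)<\infty$.
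\end{thm}

\noindent The series $E_{r,p}$ has nonnegative coefficients, since it counts the irreducible subrings whose quotient is not $T_r(p)$. We defer the proofs of these two theorems to Sections \ref{sec:lct} and \ref{sec:small}.

\section{Corank zeta functions and the proofs of Theorems \ref{main}, \ref{asymp}, and \ref{law}}\label{sec:zeta}

We use Delange's Tauberian theorem \cite{Delange} in the following form. Suppose that a Dirichlet series $F(s)$ with nonnegative coefficients converges for $\Re s>\tau>0$. Suppose also that, for some integer $w\ge1$, the function $(s-\tau)^wF(s)$ extends holomorphically to $\Re s\ge\tau$ with value $L\ne0$ at $\tau$. Then the sum of the coefficients up to $X$ is asymptotic to $LX^\tau(\log X)^{w-1}/(\tau(w-1)!)$.

Given $\tau$, call a family of functions $\varepsilon_p(s)$ \emph{negligible} if
\[
\sum_p\ \sup_{\Re s\ge\tau-\eta}|\varepsilon_p(s)|<\infty\quad\text{for some }\eta>0.
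\]

\begin{lem}\label{euler}
Let $\tau>0$ and let $w,a_1,\ldots,a_w$ be positive integers. Let $F_p(s)$ be power series in $p^{-s}$ with nonnegative coefficients and constant term $1$, all converging on some half-plane $\Re s\ge\tau-\eta$ with $\eta>0$. Suppose that $F_p(s)-1-\sum_ip^{-1-a_i(s-\tau)}$ is negligible. Then the sum up to $X$ of the coefficients of $\prod_pF_p(s)$ is asymptotic to $CX^\tau(\log X)^{w-1}$, where
\[
C=\frac1{\tau(w-1)!\,a_1\cdots a_w}\prod_p(1-p^{-1})^wF_p(\tau)>0.
\]
\end{lem}

\begin{proof}
Shrink $\eta$ so that every $a_i\eta\le1/3$. Then $F_p(s)\prod_i(1-p^{-1-a_i(s-\tau)})-1$ is negligible. So $\prod_pF_p(s)=\Phi(s)\prod_i\zeta(1+a_i(s-\tau))$, where $\Phi$ is holomorphic on a neighborhood of $\Re s\ge\tau$ and $\Phi(\tau)>0$. Now apply Delange's theorem.
\end{proof}

Following \cite{IK}, let $\zeta^{(k)}_{n,p}(s)$ be the part of $\zeta_{n,p}(s)$ that comes from subrings of corank at most $k$. Then $H_{n,k}(X)$ is the summatory function of $\prod_p\zeta^{(k)}_{n,p}(s)$. Put
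\[
\tau=\max_{1\le j\le k}\sigma_j,\qquad
\mathcal D=\{1\le j\le k:\sigma_j=\tau\},\qquad
M_p(s)=\sum_{j\in\mathcal D}\binom n{j+1}\binom j{b_j}_p\,p^{-(j+b_j)s}.
\]

\begin{prop}\label{expansion}
Both $\zeta^{(k)}_{n,p}(s)$ and $1+M_p(s)$ satisfy the hypotheses of Lemma \ref{euler}. In both cases the list $a_1,\ldots,a_w$ consists of $\binom n{j+1}$ copies of $j+b_j$ for each $j\in\mathcal D$.
\end{prop}

\begin{proof}
Coranks of subrings of $\Z_p^n$ add under products. So Theorem \ref{liu} gives
\[
\zeta^{(k)}_{n,p}(s)=\sum_{\mathcal P}\prod_{S\in\mathcal P}G_{|S|-1,p}(s),
\]
where $\mathcal P$ runs over partitions of the coordinates with $\sum_{S\in\mathcal P}(|S|-1)\le k$. For $1\le j\le k$ we have
\[
G_{j,p}(s)=(1+O(p^{-1}))\,p^{-1-(j+b_j)(s-\sigma_j)}+E_{j,p}(s),
\]
and $E_{j,p}$ is negligible by Theorem \ref{dominant}. For small $\eta$, the first term is $O(p^{-2/3})$ on $\Re s\ge\tau-\eta$. It is negligible if $j\notin\mathcal D$, and it differs negligibly from $p^{-1-(j+b_j)(s-\tau)}$ if $j\in\mathcal D$. It follows that partitions with two or more blocks of size greater than $1$ contribute negligibly. There are $\binom n{j+1}$ partitions into one block of size $j+1$ and singletons.
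\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
By Lemma \ref{constants} and the table, $\mathcal D=\{1\}$ if $k\le4$, $\mathcal D=\{1,5\}$ if $k=5$, and $\mathcal D=\{k\}$ if $k\ge6$. Apply Proposition \ref{expansion} and Lemma \ref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Compare the formulas for $H_{n,k}(X)$ and $H_{n,n-1}(X)$. For $n\le5$ they have the same order of growth. For $n=6$ and $k\le4$ their ratio has order $1/\log X$. For $n\ge7$ and $k\le n-2$ we have $\max(1,\sigma_k)<\sigma_{n-1}$.
\end{proof}

\begin{rmk}
It is stated in \cite[Proposition 3.15]{IK} that $X(\log X)^{15}=o(N_6(X))$. The proof there produces a pole of order at least $16$, which gives only $N_6(X)\gg X(\log X)^{15}$. This weaker bound suffices for the application in \cite{IK}, and it agrees with Theorem \ref{asymp}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{law}]
Take $k=n-1$. Then $M_p(s)$ is exactly the contribution to $\zeta_{n,p}(s)$ of the subrings with typical quotient. Let $B$ be a finite abelian group with no typical Sylow subgroup, and let $f(B)$ be the number of subrings of $\Z^n$ with quotient isomorphic to $B$. The subrings with $B(R)\cong B$ have Dirichlet series
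\[
f(B)|B|^{-s}\prod_{p\nmid|B|}(1+M_p(s)).
\]
By Proposition \ref{expansion} and Lemma \ref{euler}, their proportion tends to
\begin{equation}\label{nu}
\nu_n(B)=\frac{f(B)}{|B|^\tau}\prod_{p\mid|B|}\frac1{1+M_p(\tau)}\prod_p\frac{1+M_p(\tau)}{\zeta_{n,p}(\tau)},
\qquad\tau=\max(1,\sigma_{n-1}).
\end{equation}
The last product converges to a positive number. We set $\nu_n(B)=0$ for all other $B$. Since $f$ is multiplicative over Sylow subgroups,
\[
\sum_B\nu_n(B)=\prod_p\left(1+\frac{\zeta_{n,p}(\tau)-1-M_p(\tau)}{1+M_p(\tau)}\right)\frac{1+M_p(\tau)}{\zeta_{n,p}(\tau)}=1.\qedhere
\]
\end{proof}

\section{Alternants and the proof of Theorem \ref{local}}\label{sec:lct}

In this section $n=r+1\ge2$, and coordinates are numbered $0,\ldots,r$. Let $x_1,\ldots,x_n$ be vectors of indeterminates, with $x_j=(x_{0j},\ldots,x_{rj})$. An \emph{alternant} is the determinant of an $n\times n$ matrix whose columns are monomials in $x_1,\ldots,x_n$, formed componentwise. The monomial $1$ is allowed. Let $J\subseteq\Z[x_{ij}]$ be the ideal generated by the alternants. It is nonzero and homogeneous, it vanishes at the origin, and it is invariant under the group $\Sn$ permuting the index $i$.

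Suppose that the $x_{ij}$ take values in a discrete valuation ring $\oo$. Then the least valuation of an element of $J$ is the colength of the algebra $\oo[x_1,\ldots,x_n]$ in $\oo^n$, because this algebra is spanned by the monomials.

Let $\pi\colon Y\to\mathbb A^{n^2}_\C$ be a log resolution of $J$, and write
\[
J\mathcal O_Y=\mathcal O_Y\Big(-\sum_iN_iD_i\Big),\qquad K_{Y/\mathbb A^{n^2}}=\sum_i(A_i-1)D_i.
\]
The \emph{log canonical threshold} of $J$ is $\lct(J)=\min_iA_i/N_i$. It does not depend on $\pi$. Scala \cite{Scala} studied the threshold of the analogous ideal for two vectors. We will prove the following bound.

\begin{prop}\label{lct}
We have $\lct(J)\ge n-c_r$.
\end{prop}

We first deduce Theorem \ref{local}. Counting subrings by integrating over their bases goes back to Grunewald, Segal, and Smith \cite{GSS}.

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $c_r<s\le n$. Put $u=n-s$, so that $0\le u<\lct(J)$. Let $\|J(x)\|=\max_{f\in J}|f(x)|_p$ and
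\[
\mathcal I_p=\int_{\Z_p^{n^2}}\|J(x)\|^{-u}\,dx.
\]
Take a log resolution defined over $\Q$. By \cite[Theorem 2.4]{VZ}, $\mathcal I_p$ is finite for every $p$. For all but finitely many $p$, Denef's formula for ideals \cite[Theorem 2.10]{VZ} gives
\[
\mathcal I_p=p^{-n^2}\sum_I\#D_I^\circ(\F_p)\prod_{i\in I}\frac{p-1}{p^{A_i-N_iu}-1},
\]
where $D_I^\circ$ consists of the points that lie on $D_i$ exactly when $i\in I$. Since $\#D_I^\circ(\F_p)=O(p^{n^2-|I|})$ and $A_i-N_iu>0$, we get $\sup_p\mathcal I_p<\infty$.

Let $R\subseteq\Z_p^n$ be a subring of index $p^e$. The tuples $(x_1,\ldots,x_n)$ that form a basis of $R$ have measure $p^{-ne}\prod_{i=1}^n(1-p^{-i})\ge p^{-ne}/4$, and they satisfy $\|J(x)\|=p^{-e}$. These sets are disjoint for different $R$. Hence $\zeta_{n,p}(s)\le4\mathcal I_p$.
\end{proof}

The proof of Proposition \ref{lct} needs two lemmas. The first is a special case of a result of Zhuang \cite[Lemma 4.8]{Zhuang}. We include the standard tie-breaking proof.

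\begin{lem}\label{invariant}
On some $\Sn$-equivariant log resolution of $J$ there is an $\Sn$-invariant prime divisor $D_i$ with $A_i/N_i=\lct(J)$.
\end{lem}

\begin{proof}
We use the connectedness theorem \cite[Theorem 5.48]{KM}. It says that if $\Delta$ is a $\Q$-divisor on $Y$ with simple normal crossings, $\pi_*\Delta$ is effective, and $-(K_Y+\Delta)$ is $\pi$-nef, then the union of the components of $\Delta$ with coefficient at least $1$ is connected near every fiber of $\pi$.

Take an equivariant projective log resolution. After blowing up the strata of $\sum D_i$ in order of increasing dimension, we may assume that distinct $D_i$ in the same orbit are disjoint. Call $D_i$ relevant if $N_i>0$ and $D_i$ meets $\pi^{-1}(0)$. Since $J$ is homogeneous, $\lct(J)$ equals the threshold at the origin, so it is attained by a relevant divisor.

Choose an invariant effective $\Q$-divisor $F=\sum f_iD_i$ with $-F$ $\pi$-ample. Ampleness is an open condition, so we may assume that $f_i/N_i$ takes different values on different relevant orbits. For small rational $\epsilon>0$, the minimum $u>0$ of $(A_i-\epsilon f_i)/N_i$ over relevant divisors is then attained on a single orbit, and on this orbit $A_i/N_i=\lct(J)$.

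The connectedness theorem applies to $\Delta=\sum(uN_i+\epsilon f_i-A_i+1)D_i$. The components of coefficient at least $1$ that meet $\pi^{-1}(0)$ are exactly the members of our orbit. They are disjoint, so there is only one.
\end{proof}

The second lemma is an elementary inequality.

\begin{lem}\label{ineq}
Let $0\le\lambda_1\le\cdots\le\lambda_r$, and put $\mu_i=\lambda_{\lceil i/2\rceil}+\lambda_{\lfloor i/2\rfloor+1}$ for $1\le i<r$. Then
\[
\sum_{1\le i<j\le r}\big(\min(\mu_i,\lambda_j)-\lambda_i\big)\le c_r\sum_{j=1}^r\lambda_j.
\]
\end{lem}

\begin{proof}
We may assume $r\ge2$. Write $c=c_r$ and $\kappa_j=2j-1-r-c$, so that
\[
\sum_{i<j}(\lambda_j-\lambda_i)-c\sum_j\lambda_j=\sum_j\kappa_j\lambda_j.
\]
Put $w_{ij}=\min(1,(\kappa_j-i+1)_+)$. Then $w_{ij}=0$ for $i\ge j$, and $\sum_{i>h}w_{ij}=(\kappa_j-h)_+$ for every integer $h\ge0$. Since $\min(\mu_i,\lambda_j)\le\lambda_j+w_{ij}(\mu_i-\lambda_j)$, it suffices to prove
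\[
\sum_{i<j}w_{ij}\mu_i\le\sum_j(-\kappa_j)_+\lambda_j.
\]
Both sides are linear in $\lambda$. So we may assume that, for some $m\ge0$, we have $\lambda_j=0$ for $j\le m$ and $\lambda_j=1$ for $j>m$. Call the two sides $U_m$ and $V_m$. Then $U_0=2\sum_j(\kappa_j)_+$, and
\begin{align*}
U_m&=\sum_j\big((\kappa_j-2m)_++(\kappa_j-2m+1)_+\big)=\sum_{h\ge0}(r-c-2m-h)_+&&(m\ge1),\\
V_m&=\sum_{h\ge0}(r+c-1-2m-2h)_+&&(m\ge0).
\end{align*}

\emph{The case $m=0$.} Let $b$ be the number of $j$ with $\kappa_j>0$. Then $V_0=(r-b)(b+c)$. As $\sum_j\kappa_j=-cr$, we have $U_0=2(V_0-cr)$. Therefore $U_0-V_0=b(r-b)-c(r+b)\le0$.

\emph{The case $m=1$.} We have $V_0-V_1=r+c-1$, while
\begin{align*}
U_0-U_1&=\sum_j\big(\min((\kappa_j)_+,2)+\min((\kappa_j)_+,1)\big)\\
&\ge\frac32\sum_j\min((\kappa_j)_+,2)=\frac32\kappa_r=\frac32(r-1-c).
\end{align*}
So $U_1\le V_1$ whenever $5c\le r-1$. This holds for $r\ge8$ by Lemma \ref{constants}(3), and for $r=6,7$ by the table. For $r=2,3,4,5$ the pair $(U_1,V_1)$ is $(0,0)$, $(\frac12,\frac12)$, $(\frac53,\frac53)$, $(\frac{24}7,\frac{26}7)$.

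\emph{From $m\ge1$ to $m+1$.} Put $y=r-c-2m$ and $z=r+c-1-2m$. If $y\le2$, then $U_{m+1}=0$. Otherwise $U_m-U_{m+1}=2y-1$ and $V_m-V_{m+1}=z_+$. If $z\le2y-1$, we are done by induction. If $z>2y-1$, then $(z-2-2h)_+\ge(y-2-h)_+$ for all $h$, so again $V_{m+1}\ge U_{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lct}]
Let $D$ be the divisor from Lemma \ref{invariant}, and write $A$ and $e$ for its invariants $A_i$ and $N_i$. Let $\oo\subseteq K=\C(x_{ij})$ be the local ring at the generic point of $D$, and let $t$ be a uniformizer. We write $\ell$ for the length of an $\oo$-module. The algebra $R=\oo[x_1,\ldots,x_n]\subseteq\oo^n$ has colength $e$. We must show that $A\ge(n-c_r)e$.

\emph{Step 1: symmetry.} Let $\Sn$ act on $K^n$ by acting on $K$ and permuting the coordinates at the same time. This action fixes every $x_j$ and preserves the valuation, so it preserves $R$. Hence the projection of $R$ to any $j+1$ coordinates has a colength $e_j$ that depends only on $j$. We have $e_0=0$ and $e_r=e$. Put $\lambda_j=e_j-e_{j-1}$.

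Let $R_j$ be the projection of $R$ to the coordinates $0,\ldots,j$. Then $R_j=\oo\cdot1\oplus I_j$, where $I_j$ is the ideal of elements with last coordinate $0$. We view $I_j$ as a lattice in $\oo^j$. Its projection to any $i$ coordinates has colength $e_i$. So $e_i$ is the least valuation of an $i\times i$ minor of a basis matrix of $I_j$, and the elementary divisors of $I_j$ are, in order, $t^{\lambda_1},\ldots,t^{\lambda_j}$. In particular
\[
0\le\lambda_1\le\cdots\le\lambda_r,\qquad t^{\lambda_j}\oo^j\subseteq I_j.
\]

\emph{Step 2: products.} This step adapts Castelnuovo's classical argument for points in uniform position. Choose $u-1$ coordinates of $\oo^j$ and one further coordinate. By Step 1, some element of $I_j$ vanishes at the former and has valuation $\lambda_u$ at the latter.

For $i<j$, split the first $i-1$ coordinates into sets of sizes $\lceil i/2\rceil-1$ and $\lfloor i/2\rfloor$, and multiply two such elements. We obtain an element of $I_j^2$ that vanishes at the first $i-1$ coordinates and has valuation $\mu_i$ at the next one, with $\mu_i$ as in Lemma \ref{ineq}. So $I_j^2+t^{\lambda_j}\oo^j$ has colength at most $\lambda_j+\sum_{i<j}\min(\mu_i,\lambda_j)$ in $\oo^j$. With $L_j=I_j/(I_j^2+t^{\lambda_j}\oo^j)$, this gives
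\begin{equation}\label{cot}
\ell(L_j)\le\sum_{i<j}\big(\min(\mu_i,\lambda_j)-\lambda_i\big).
\end{equation}

\emph{Step 3: derivations.} Let $\Theta$ be the $\oo$-module of $\C$-derivations $\theta$ of $\oo$ with $\theta t\in t\oo$. We let them act on vectors componentwise. Put $\Theta_j=\{\theta\in\Theta:\theta R_j\subseteq R_j\}$, so that $\Theta=\Theta_0\supseteq\cdots\supseteq\Theta_r$.

Consider the $R_j$-module $Q_j=(R_{j-1}\times\oo)/R_j$. It is generated over $\oo$ by $(0,\ldots,0,1)$, so it is killed by $I_j$. Each $\theta\in\Theta_{j-1}$ induces a map $\bar\theta\colon R_j\to Q_j$, which vanishes exactly when $\theta\in\Theta_j$. By the Leibniz rule, $\bar\theta$ is $\oo$-linear and kills $1$ and $I_j^2$. It also kills $t^{\lambda_j}\oo^j$, which is stable under $\theta$ and contained in $I_j$. Thus $\Theta_{j-1}/\Theta_j$ embeds in $\operatorname{Hom}_\oo(L_j,Q_j)$. As $Q_j$ is cyclic, this module has length at most $\ell(L_j)$. By \eqref{cot} and Lemma \ref{ineq},
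\[
\ell(\Theta/\Theta_r)\le c_re.
\]

\emph{Step 4: the Jacobian.} Complete $t$ to local coordinates $t,y_2,\ldots,y_{n^2}$ at a general point of $D$. Then $t\partial_t,\partial_{y_2},\ldots,\partial_{y_{n^2}}$ is a basis of $\Theta$. The determinant of the map
\[
\Theta\to(\oo^n)^n,\qquad\theta\mapsto(\theta x_1,\ldots,\theta x_n)
\]
is $t$ times the Jacobian of $\pi$, so it has valuation $A$. The image of $\Theta_r$ therefore has colength $A+\ell(\Theta/\Theta_r)\le A+c_re$. This image lies in $R^{\oplus n}$, which has colength $ne$. Hence $ne\le A+c_re$.
\end{proof}

\section{Subrings of small index and the proof of Theorem \ref{dominant}}\label{sec:small}

Theorem \ref{local} is strong enough for subrings of large index. For small index, we show that the failure of $R$ to contain $p^2\Z_p^n$ is confined to a few coordinates, and we apply Theorem \ref{local} to those coordinates alone.

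\begin{prop}\label{small}
Let $n=r+1$ and $0\le b\le(5r+6)/12$. For some $\epsilon>0$, the number of irreducible subrings of $\Z_p^n$ of index $p^{r+b}$ that do not contain $p^2\Z_p^n$ is $O(p^{b(r-b)-\epsilon})$.
\end{prop}

\begin{proof}
Such a subring $R$ has index $p^b$ in $\Z_p\cdot1+p\Z_p^n$. So $b\ge2$, and hence $r\ge4$. We may assume $p>n$.

Let $\gamma_i$ be the least integer such that $R$ contains $p^{\gamma_i}$ times the $i$th standard basis vector. The set $S=\{i:\gamma_i\ge3\}$ is nonempty. The projection $R_S\subseteq\Z_p^S$ is irreducible, so its index is $p^{|S|-1+d}$ for some $d\ge0$.

We first show that $|S|\le2d$. The $i$th coordinates of the elements of the dual lattice $R^\vee\subseteq\Q_p^n$ form the group $p^{-\gamma_i}\Z_p$. Since $p>n$, the space $R^\vee/pR^\vee$ is not a union of $n$ proper subspaces. So there is a $y\in R^\vee$ such that $y_i$ has valuation $-\gamma_i$ for every $i$.

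Let $\mathfrak m=R\cap p\Z_p^n$. By irreducibility its projection is $\mathfrak m_S=R_S\cap p\Z_p^S$, which has index $p^{|S|+d}$ in $\Z_p^S$. For $f,g\in\mathfrak m$ we have $\sum_iy_if_ig_i\in\Z_p$, and each term with $i\notin S$ lies in $\Z_p$. So the bilinear form $\sum_{i\in S}y_if_ig_i$ is integral on $\mathfrak m_S$. Taking the valuation of its Gram determinant gives
\[
2(|S|+d)\ge\sum_{i\in S}\gamma_i\ge3|S|.
\]
Thus $|S|\le2d$. In particular $d\ge1$, which forces $|S|\ge2$.

Next we count the possible $R$ for given $S$ and $R_S$. Let $\widetilde R$ consist of the elements of $\Z_p\cdot1+p\Z_p^n$ whose projection lies in $R_S$. It has index $p^{r+d}$ in $\Z_p^n$, so $[\widetilde R:R]=p^{b-d}$ and $d\le b$. We have $\widetilde R=R+p\Z_p^{S^c}$ and $p^2\Z_p^{S^c}\subseteq R$, so $p\widetilde R\subseteq R$. Thus $R$ is determined by a subspace of codimension $b-d$ in $\widetilde R/(p\widetilde R+\Z_p\cdot1)\cong\F_p^r$. There are $O(p^{(b-d)(r-b+d)})$ of these.

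Finally we count the possible $R_S$. By Lemma \ref{constants}(3), we may apply Theorem \ref{local} to $\Z_p^S$ with $s=\frac7{40}(|S|-1)$. The number of choices is $O(p^\beta)$, where
\[
\beta=\tfrac7{40}(|S|-1)(|S|-1+d)\le\tfrac7{40}(2d-1)(3d-1)\le d\left(\tfrac{21}{20}d-\tfrac7{10}\right).
\]
Since $b(r-b)-(b-d)(r-b+d)=d(r-2b+d)$, the total exponent is smaller than $b(r-b)$ by at least
\[
d\left(r+\tfrac7{10}-2b-\tfrac d{20}\right)\ge d\left(r+\tfrac7{10}-\tfrac{41}{20}\cdot\tfrac{5r+6}{12}\right).
\]
This is positive for $r\ge4$. Summing over the finitely many pairs $(S,d)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
Let $b^*$ be the least maximizer for $c_r$, and put $e^*=r+b^*+1$. Then
\[
\sigma_r\ge c_r+\frac1{r+b^*}>c_r+\frac1{e^*}.
\]
Choose $c_r<s'<s<\sigma_r$ with $(s-s')e^*>1$. The subrings of index at least $p^{e^*}$ contribute at most $p^{-(s-s')e^*}\zeta_{r+1,p}(s')$ to $E_{r,p}(s)$. By Theorem \ref{local} this is summable over $p$.

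Every other irreducible subring has index $p^{r+b}$ with $0\le b\le b^*$. By Lemma \ref{constants}(4) and Proposition \ref{small}, the coefficient of $p^{-(r+b)s}$ in $E_{r,p}(s)$ is $O(p^\beta)$, where $\beta=b(r-b)$ if $b\ne b_r$, and $\beta<b(r-b)$ if $b=b_r$. In both cases $\beta+1<\sigma_r(r+b)$. So these terms are also summable once $s$ is close enough to $\sigma_r$.
\end{proof}

\section{Sylow subgroups of $\Z^n/R$ for large $n$}\label{sec:sylow}

We now prove Theorem \ref{sylow}. In this section $n\ge7$, all implied constants are absolute, and
\[
s=\sigma_{n-1}\ge(n-1)/6.
\]
Fix a prime $p$. Give a subring $R\subseteq\Z_p^m$ the \emph{weight} $\wt(R)=[\Z_p^m:R]^{-s}$, and write $Z_m=\zeta_{m,p}(s)$ for the total weight.

We build subrings one coordinate at a time. By Goursat's lemma, the subrings of $\Z_p^{m+1}$ that project onto $R\subseteq\Z_p^m$ are
\[
R'=\{(f,y)\in R\times\Z_p:y\equiv\phi(f)\bmod p^k\},
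\]
one for each $k\ge0$ and each unital ring homomorphism $\phi\colon R\to\Z/p^k\Z$. The index of $R'$ is $p^k$ times that of $R$. Let $h_k(R)$ be the number of these homomorphisms, and put
\[
W(R)=\sum_{k\ge0}h_k(R)p^{-ks}\ge1.
\]
The subrings $R'$ have total weight $\wt(R)W(R)$. Homomorphisms pull back along the surjection $R'\to R$, so $h_k(R')\ge h_k(R)$. By induction,
\begin{equation}\label{moment}
\sum_{R\subseteq\Z_p^m}\wt(R)W(R)^t\le Z_{m+t}\qquad(t=0,1,2,\ldots),
\end{equation}
with equality for $t\le1$. In particular $1=Z_1\le\cdots\le Z_n<\infty$. The Cauchy--Schwarz inequality now gives the following.

\begin{prop}\label{convex}
The sequence $Z_m$ is log-convex, that is, $Z_{m+1}^2\le Z_mZ_{m+2}$.
\end{prop}

We also need a bound for $h_k(R)$ that does not depend on $k$.

\begin{lem}\label{homs}
If $R\subseteq\Z_p^m$ has index $p^e$, then $h_k(R)\le mp^{2e}$ for all $k\ge1$.
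\end{lem}

\begin{proof}
Choose a basis $v_1=1,v_2,\ldots,v_m$ of $R$ in which $v_i$ has its first $i-1$ coordinates equal to $0$ and its $i$th coordinate equal to $p^{k_i}$. Then $\sum k_i=e$. The span $\mathfrak a_i$ of $v_{i+1},\ldots,v_m$ is an ideal, and it contains $v_i^2-p^{k_i}v_i$.

There are at most $m$ choices for the largest $i_0$ such that $\phi(v_{i_0})$ is a unit. Fix $i_0$. It is enough to show that, given $\phi$ on $\mathfrak a_i$, there are at most $p^{2k_i}$ choices for $x=\phi(v_i)$. We may assume $k>2k_i$.

If $\phi(y)\not\equiv0\pmod{p^{2k_i+1}}$ for some $y\in\mathfrak a_i$, then the equation $x\phi(y)=\phi(v_iy)$ has at most $p^{2k_i}$ solutions.

Otherwise $x(x-p^{k_i})$ is a given multiple of $p^{2k_i+1}$, so $x$ is congruent to $0$ or $p^{k_i}$ modulo $p^{k_i+1}$. Two solutions in the same class satisfy $(x-x')(x+x'-p^{k_i})=0$, where the second factor has valuation exactly $k_i$. So each class contains at most $p^{k_i}$ solutions. If $k_i\ge1$, then $2p^{k_i}\le p^{2k_i}$. If $k_i=0$, then $i\ge i_0$, and the class is determined by whether $i=i_0$.
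\end{proof}

Put $\epsilon=\exp(-12)/12$. Let $2\le m<n$, and let $R\subseteq\Z_p^m$ be irreducible of index $p^e$. Call $R$ \emph{poor} if $W(R)\le p^{\epsilon e}$, and \emph{rich} otherwise. Poor subrings are rare because there are few choices at each stage of their construction. Rich subrings are outweighed by their own extensions.

\begin{prop}\label{poorrich}
The following hold for all $p$ once $n$ exceeds an absolute constant.
\begin{enumerate}
\item The poor subrings of $\Z_p^m$ have total weight at most $p^{-5\epsilon s(m-1)}$.
\item For every integer $t\ge0$, the rich subrings of $\Z_p^m$ have total weight at most $p^{-\epsilon st/3}Z_{m+t}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $R$ be poor of index $p^e$. Let $R_i$ be its projection to the first $i$ coordinates, of index $p^{e_i}$, and put $k_i=e_i-e_{i-1}$. By irreducibility $k_i\ge1$ for $2\le i\le m$, so $m-1\le e$.

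Fix $k_2,\ldots,k_m$, and put $d_i=(sk_i-2e_{i-1})_+$. We have $h_{k_i}(R_{i-1})\le h_{k_i}(R)\le p^{sk_i}W(R)$. Together with Lemma \ref{homs}, this shows that each possible $R_{i-1}$ leads to at most
\[
\min\big(p^{sk_i+\epsilon e},\,np^{2e_{i-1}}\big)\le np^{sk_i+\epsilon e-d_i}
\]
choices of $R_i$. From $e_i\le(1+2/s)e_{i-1}+d_i/s$ and $n-1\le6s$ we get
\[
se\le(1+2/s)^{n-1}\sum_id_i\le\exp(12)\sum_id_i.
\]
So $\sum_id_i\ge12\epsilon se$, whereas $(m-1)\epsilon e\le6\epsilon se$. The poor subrings with the given $k_i$ therefore have total weight at most $n^ep^{-6\epsilon se}$. There are at most $2^e$ compositions of $e$, and for large $n$
\[
\sum_{e\ge m-1}(2np^{-6\epsilon s})^e\le p^{-5\epsilon s(m-1)}.
\]

(2) Lemma \ref{homs} gives $W(R)\le1+2np^{2e-s}$. If $1\le e\le s/3$ and $n$ is large, this is at most $2^\epsilon$, and $R$ is poor. So every rich subring has $W(R)>p^{\epsilon s/3}$. Now apply \eqref{moment}.
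\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
For $n\ge7$, typical groups have rank $n-1$, so the condition in the theorem depends only on $B(R)$. Since $\nu_n$ has total mass $1$, the convergence in Theorem \ref{law} holds for every set of groups. Summing \eqref{nu} gives
\[
q_n=\prod_p\frac{1+G_{n-1,p}(s)}{\zeta_{n,p}(s)}\ge\nu_n(0)>0.
\]
Hence $1-q_n\le\sum_p\rho_p$, where $\rho_pZ_n$ is the total weight of the proper subrings of $\Z_p^n$ that are not irreducible. We may assume that $n$ is large. Decompose each of these subrings as in Theorem \ref{liu}.

By Proposition \ref{poorrich}(1), those with no rich factor have total weight at most
\[
\prod_{m=2}^{n-1}\big(1+p^{-5\epsilon s(m-1)}\big)^{\binom nm}-1=O(n^2p^{-5\epsilon s}).
\]

Now consider those with a rich factor on a given set of $n-l$ coordinates, where $1\le l\le n-2$. Put $t=\min(l,\lfloor s/2\rfloor)$, so that $t\ge l/13$. Counting all sublattices of $\Z_p^t$ gives $Z_t\le\prod_{i=0}^{t-1}(1-p^{i-s})^{-1}\le2$. Since $t\le l$, Proposition \ref{convex} gives $Z_{n-l+t}/Z_t\le Z_n/Z_l$. By Proposition \ref{poorrich}(2), these subrings have total weight at most
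\[
p^{-\epsilon st/3}Z_{n-l+t}Z_l\le p^{-\epsilon st/3}Z_nZ_t\le2p^{-\epsilon sl/39}Z_n.
\]
Summing over all sets of coordinates gives at most
\[
2Z_n\big((1+p^{-\epsilon s/39})^n-1\big)=O(np^{-\epsilon s/39}Z_n).
\]

As $Z_n\ge1$, we conclude that $\rho_p=O(n^2p^{-\epsilon s/39})$. Summing over $p$ and using $s\ge(n-1)/6$ gives $1-q_n=O(2^{-\delta n})$ for any fixed $\delta<\epsilon/234$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
A.~Blas Pereda and D.~Sulca.
\newblock Counting subalgebras of $\mathfrak o^n$, 2026, arXiv:2603.17286.

\bibitem{Brak}
J.~Brakenhoff.
\newblock {\em Counting problems for number rings}.
\newblock PhD thesis, Leiden University, 2009.

\bibitem{CKK}
G.~Chinta, N.~Kaplan, and S.~Koplewitz.
\newblock The cotype zeta function of $\mathbb Z^d$.
\newblock {\em Indag. Math.}, 34(3):643--659, 2023.

\bibitem{Delange}
H.~Delange.
\newblock G\'en\'eralisation du th\'eor\`eme de Ikehara.
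\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 71:213--242, 1954.

\bibitem{GSS}
F.~J. Grunewald, D.~Segal, and G.~C. Smith.
\newblock Subgroups of finite index in nilpotent groups.
\newblock {\em Invent. Math.}, 93:185--223, 1988.

\bibitem{Isham}
K.~Isham.
\newblock Lower bounds for the number of subrings in $\mathbb Z^n$.
\newblock {\em J. Number Theory}, 234:363--390, 2022.

\bibitem{IK}
K.~Isham and N.~Kaplan.
\newblock Most subrings of $\mathbb Z^n$ have large corank, with an appendix by G.~Chinta, 2024, arXiv:2412.18692.

\bibitem{KMT}
N.~Kaplan, J.~Marcinek, and R.~Takloo-Bighash.
\newblock Distribution of orders in number fields.
\newblock {\em Res. Math. Sci.}, 2, Art. 6, 2015.

\bibitem{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem{Liu}
R.~Liu.
\newblock Counting subrings of $\mathbb Z^n$ of index $k$.
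\newblock {\em J. Combin. Theory Ser. A}, 114:278--299, 2007.

\bibitem{Ray}
A.~Ray.
\newblock Subrings of $\mathbb Z^n$ of prime-power index and modular forms, 2026, arXiv:2612.06372.

\bibitem{Scala}
L.~Scala.
\newblock Singularities of the isospectral Hilbert scheme, 2015, arXiv:1510.03071.

\bibitem{VZ}
W.~Veys and W.~A. Z\'u\~niga-Galindo.
\newblock Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra.
\newblock {\em Trans. Amer. Math. Soc.}, 360:2205--2227, 2008.

\bibitem{Zhuang}
Z.~Zhuang.
\newblock Equivariant K-stability and optimal destabilization.
\newblock {\em Invent. Math.}, 226:195--223, 2021, arXiv:2004.09413.

\end{thebibliography}

\end{document}
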